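# Sharp dispersive-dissipative estimates for generalized wave equations with convex symbols of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $L^p-L^q$ estimates, in the whole range $1\le p\le q\le\infty$, for the multipliers of Boussinesq-type equations whose level hypersurface is convex and of finite type. The decay rate is expressed through the multitype of the hypersurface and improves the rate of D'Abbicco, Ebert and Lagioia. Under a two-sided bound on the second derivative of the phase, its exponent is optimal for every multitype and every $(p,q)$. Under the same bound, for $p=1$ and $2\le q<\infty$, we determine the norm up to constants for each individual hypersurface.

## 1. Introduction

We study the $L^p-L^q$ norm of multipliers of the form
$$e^{it\omega(\rho(\xi))-t\alpha(\rho(\xi)^2)}. \tag{1}$$
Here $\rho$ is smooth and positive on $\mathbb R^n\setminus\{0\}$ and positively homogeneous of degree one. The hypersurface $\Sigma=\{\rho=1\}$ is convex and of finite type $\tau$. If $A$ is the operator with symbol $\rho^2$, such multipliers solve $u_{tt}+2\alpha(A)u_t+\beta(A)u=0$ at the frequencies where $\alpha^2<\beta$. The guiding example is the Boussinesq equation, with or without viscosity.

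### 1.1. The known dispersive estimates

Put
$$h=\frac1p-\frac1q,\qquad d=\min\Big\{\frac2p-1,\ 1-\frac2q\Big\}.$$
Then $d\le h$, with equality exactly when $q=p'$. Also, $d\ge0$ exactly when $p\le2\le q$.

Decay rates depending on $\tau$ were obtained by Sugimoto [Su] for hyperbolic equations, by Zheng, Yao and Fan [ZYF] for higher order Schrödinger equations, and by Chen, Miao and Yao [CMY] for (1) with $\alpha=0$. D'Abbicco and Ebert [DE] proved sharp estimates for all $p\le q$ for damped equations whose undamped phase is homogeneous, with Hessian of maximal rank.

The closest result is [DEL, Theorem 1], which treats (1) for $d\ge0$. In that theorem the hypersurface contributes the exponent $\frac{n-1}{\tau}d$. A lower bound on $\omega^{(m)}$ contributes the exponent $\frac dm$.

### 1.2. The new estimates

We replace these two exponents by
$$\sigma=\min_{\eta\in\Sigma}\ \sum_{j=1}^{n-1}\min\Big\{\frac d2,\frac h{\tau_j(\eta)}\Big\},\qquad \tilde\sigma=\min\Big\{\frac d2,\frac hm\Big\}, \tag{2}$$
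where $\tau_1(\eta)\le\dots\le\tau_{n-1}(\eta)\le\tau$ is the multitype of $\Sigma$ at $\eta$. For $d\ge0$ no new hypothesis is needed. In particular, when $\tau d<2h$ the flat points of $\Sigma$ cause no loss at all.

We also treat $d<0$, prove matching lower bounds, and give a two-sided formula for the $L^1-L^q$ norm. That formula shows that a logarithm must be added to [DEL, Theorem 1] in some endpoint cases.

The use of the multitype comes from Schulz [Sch] and from Iosevich, Sawyer and Seeger [ISS]. The latter authors estimated integrals of cap volumes by anisotropic rescaling in their work on averaging operators. Proposition 2.1 is an estimate of that kind and we claim no priority for it, but we prove it in full in the form we need.

Pointwise lower bounds for the Fourier transform of a surface measure can fail when two principal curvatures vanish [FL]. Our lower bounds use frequency orthogonality instead.

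### 1.3. Notation

$M_p^q$ is the space of Fourier multipliers from $L^p$ to $L^q$. Since $M_p^q=M_{q'}^{p'}$, **in all proofs we assume $p\le q'$**, so that $d=1-2/q$.

The letter $N$ denotes a power of $2$. We fix a smooth $\psi\ge0$, supported in $[1/2,2]$, with $\sum_N\psi(r/N)=1$, and we set $\chi_0(r)=\sum_{N\le1}\psi(r/N)$.

If $n=1$, then $\Sigma$ consists of two points with counting measure. In that case we put $\tau=2$, and the sum in (2) is empty.

### 1.4. Plan of the paper

- §2 collects the geometric facts.
- §3 treats a single dyadic annulus.
- §4 states the main results, and §5 applies them.
- §6 and §7 contain the proofs at low and high frequencies.
- Appendix A proves Proposition 2.1.

## 2. Hypersurfaces of finite type and their caps

For a smooth convex function $f$ of $k$ variables, let
$$f_x(v)=f(x+v)-f(x)-\langle\nabla f(x),v\rangle,\qquad V_l(f,x)=\{v:\ f_x(uv)=O(u^{l+1})\text{ as }u\to0\}.$$
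Given $\ell=(\ell_1,\dots,\ell_k)$, the *weight* of a monomial $y^\beta$ is $w(\beta)=\sum\beta_j/\ell_j$.

**Theorem A** ([Sch]). *Suppose that $V_l(f,x)=\{0\}$ for some $l$. Then there are even integers $2\le\ell_1\le\dots\le\ell_k$ and orthonormal coordinates in which the Taylor series of $f_x$ is $Q$ plus monomials of weight greater than $1$. Here $Q$ is a convex polynomial, positive off the origin, all of whose monomials have weight $1$.*

Thus $f_x(y)\sim\sum|y_j|^{\ell_j}$ near $0$, and $V_l(f,x)=\operatorname{span}\{e_j:\ell_j>l\}$. One calls $\ell$ the *multitype* of $f$ at $x$. Writing $\Sigma$ locally as a graph defines $\tau_j(\eta)$, and $\tau=\max_\eta\tau_{n-1}(\eta)$. We put
$$\nu=\min_{\eta\in\Sigma}\sum_j\frac1{\tau_j(\eta)}.$$

The *cap* of height $\varepsilon$ at $\eta$ is
$$B(\eta,\varepsilon)=\{\zeta\in\Sigma:\ \langle\nabla\rho(\eta),\zeta\rangle>1-\varepsilon\},$$
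and $|B|$ denotes its surface measure. For $\vartheta\in S^{n-1}$, let $\eta_\pm=\eta_\pm(\vartheta)$ be the point of $\Sigma$ with outer normal $\pm\vartheta$. Note that $|\langle\vartheta,\eta_\pm\rangle|\sim1$.

**Theorem B** ([BNW]). *One has $|B(\eta,2\varepsilon)|\le C|B(\eta,\varepsilon)|$. If $B(\eta,\varepsilon)$ meets $B(\zeta,\varepsilon)$, then $B(\zeta,\varepsilon)\subset B(\eta,C\varepsilon)$. Moreover, uniformly in $\vartheta$ and $R>0$,*
$$\int_\Sigma e^{iR\langle\vartheta,\eta\rangle}\frac{d\eta}{|\nabla\rho(\eta)|}=\sum_\pm e^{iR\langle\vartheta,\eta_\pm\rangle}H_\pm(R,\vartheta),\qquad |\partial_R^jH_\pm|\le C_jR^{-j}|B(\eta_\pm,1/R)|.$$

For $2\le q<\infty$ we define
$$G_q(\lambda)=\Big(\int_\Sigma|B(\eta,1/\lambda)|^{q-2}\,d\eta\Big)^{1/q},\qquad G_\infty(\lambda)=\sup_\eta|B(\eta,1/\lambda)|.$$
Let $B_i=B(\eta_i,1/\lambda)$ be a maximal family of disjoint caps. By Theorem B, the caps $B(\eta_i,C/\lambda)$ cover $\Sigma$, and $|B(\eta,1/\lambda)|\sim|B_i|$ on the $i$-th of them. Hence
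$$G_q(\lambda)^q\sim\sum_i|B_i|^{q-1}. \tag{3}$$

**Proposition 2.1.** *Let $p=1$ and $2<q\le\infty$. Then, for some $L\ge0$,*
$$G_q(\lambda)\lesssim(1+\lambda)^{-\sigma}\log^L(2+\lambda).$$
*One may take $L=0$ unless $2h/d$ is an even integer in $[4,\tau]$.*

The proof is in Appendix A. The next lemma passes from points of $\Sigma$ to normal directions.

**Lemma 2.2.** *For $\lambda\ge1$ and $2\le q<\infty$,*
$$\lambda^{n-1}\int_{S^{n-1}}|B(\eta_\pm(\vartheta),1/\lambda)|^q\,d\vartheta\lesssim G_q(\lambda)^q.$$

*Proof.* Let $B=B(\eta,\varepsilon)$ with $\varepsilon\lesssim1$, and let $B^*\subset S^{n-1}$ be its image under the Gauss map. Let $K$ be the convex hull of $B\cup(-B)$, so that $|K|\gtrsim|B|$.

If $\zeta\in B$, then $B\subset B(\zeta,C\varepsilon)$. Therefore, for $0\le u\le\varepsilon$,
$$|\langle(1+u)\nabla\rho(\zeta)-\nabla\rho(\eta),\xi\rangle|\lesssim\varepsilon$$
for all $\xi\in B$, hence for all $\xi\in K$.

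The vectors $(1+u)\nabla\rho(\zeta)$ fill a set of volume $\sim\varepsilon|B^*|$. This set lies in a translate of $C\varepsilon K^\circ$, where $K^\circ$ is the polar body. Since $|K^\circ|\lesssim|K|^{-1}$, we get $|B^*|\lesssim\varepsilon^{n-1}/|B|$. Apply this to the caps $B(\eta_i,C/\lambda)$ and use (3). ∎

## 3. Stationary phase lemmas

Let $g$ range over a bounded set of smooth functions supported in $[1/2,2]$. Let $\Phi$ be real, and assume that on this interval
$$|\Phi'|\sim\lambda,\qquad|\Phi^{(j)}|\le C_j\lambda\quad(j\ge2),\qquad|\Phi^{(m)}|\gtrsim\Lambda,$$
where $m\ge2$ and $0<\Lambda\le\lambda$. Put
$$I(x)=\int e^{i\langle x,\xi\rangle+i\Phi(\rho(\xi))}g(\rho(\xi))\,d\xi,$$
$$\mathcal K(z)=\int_{\mathbb R}\Big|\int e^{izr+i\Phi(r)}g(r)r^{n-1+iy}\,dr\Big|\frac{dy}{(1+|y|)^3}.$$

**Lemma 3.1.** *For every $M$,*
$$|I(R\vartheta)|\lesssim\mathbf 1_{\{R\sim\lambda\}}\sum_\pm|B(\eta_\pm,1/\lambda)|\,\mathcal K(R\langle\vartheta,\eta_\pm\rangle)+(1+\lambda+R)^{-M}. \tag{4}$$
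*The first term may be omitted if $\lambda\le1$.*

*Proof.* If $\lambda\le1$ or $R\not\sim\lambda$, integrate by parts in $\xi$.

Otherwise write $\xi=r\eta$ and apply Theorem B. Multiply $H_\pm$ by a cutoff adapted to $R\sim\lambda$, and use Fourier inversion in $\log R$. This gives
$$H_\pm(rR,\vartheta)=\int c_\pm(y,\vartheta)(rR/\lambda)^{iy}\,dy,\qquad|c_\pm(y,\vartheta)|\lesssim|B(\eta_\pm,1/\lambda)|(1+|y|)^{-3}.$$
Inserting this into the integral in $r$ yields (4). ∎

**Lemma 3.2.** *Let $p=1$ and $2<q\le\infty$. Then $\|\mathcal K\|_q\lesssim(1+\Lambda)^{-\tilde\sigma}$, with an extra factor $\log(2+\Lambda)$ if $2h/d=m\ge3$. If $|\Phi''|\sim\Lambda$, then also*
$$\mathcal K(z)\lesssim(1+\Lambda)^{-1/2}\Big(1+\frac{|z+\Phi'(1)|}{1+\Lambda}\Big)^{-1},\qquad\|\mathcal K\|_1\lesssim(1+\Lambda)^{1/2}. \tag{5}$$

*Proof.* The amplitude $g(r)r^{n-1+iy}$ has $C^1$ norm $O(1+|y|)$. So it suffices to treat $F(z)=\int e^{izr+i\Phi}g_1\,dr$, where $g_1$ is supported in $[1/2,2]$ and $\|g_1\|_{C^1}\le1$.

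If $\Lambda\le1$, the first bound is the Hausdorff–Young inequality. If $m=2$, it follows from van der Corput's lemma [St, Ch. VIII] and Plancherel's theorem.

Let $m\ge3$ and $\Lambda>1$. Split $[1/2,2]$ into
$$S_0=\{|\Phi''|\le\Lambda^{2/m}\},\qquad S_j=\{2^{j-1}<\Lambda^{-2/m}|\Phi''|\le2^j\}\quad(j\ge1).$$
By Rolle's theorem, each $S_j$ is a union of $O_m(1)$ intervals. The sublevel set estimate for $\Phi''$ gives $|S_j|\lesssim\min\{1,2^{j/(m-2)}\Lambda^{-1/m}\}$.

The part $F_j$ of $F$ coming from $S_j$ satisfies $\|F_j\|_\infty\lesssim2^{-j/2}\Lambda^{-1/m}$ and $\|F_j\|_2\lesssim|S_j|^{1/2}$. Hence
$$\|F_j\|_q\lesssim(2^{-j/2}\Lambda^{-1/m})^d\,\min\{1,2^{j/(m-2)}\Lambda^{-1/m}\}^{1/q}.$$
For $1\le2^j\le\Lambda^{1-2/m}$ these bounds form a geometric progression from $\Lambda^{-h/m}$ to $\Lambda^{-d/2}$. Beyond that range they decrease geometrically. Summing proves the first claim.

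Now let $|\Phi''|\sim\Lambda$. The pointwise bound follows from van der Corput's lemma, and from one integration by parts when $|z+\Phi'(1)|\gg1+\Lambda$. Plancherel's theorem gives $\|F\|_2\lesssim1$ and $\|(z+\Phi'(1))F\|_2\lesssim1+\Lambda$. The $L^1$ bound follows by Cauchy–Schwarz. ∎

We call $(p,q)$ **resonant** if $d>0$ and either $2h/d$ is an even integer in $[4,\tau]$, or $2h/d=m\ge3$. Resonant pairs lie on finitely many segments of the $(1/p,1/q)$ plane. There are none with $q=p'$, and none at all if $\tau=m=2$.

**Proposition 3.3.** *Let $1\le p\le q\le\infty$. If $d<0$, assume $|\Phi''|\sim\Lambda$. Then*
$$\|e^{i\Phi(\rho)}g(\rho)\|_{M_p^q}\lesssim(1+\lambda)^{-\sigma}(1+\Lambda)^{-\tilde\sigma}\log^L(2+\lambda),$$
*with $L=0$ if $(p,q)$ is not resonant.*

*Proof.* By (4) we may assume $\lambda\ge1$. If $q=2$ the norm is $O(1)$, since the multiplier is bounded and has bounded support.

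Let $q>2$. Polar coordinates, (4) and Lemma 2.2 give
$$\|I\|_q\lesssim G_q(\lambda)\|\mathcal K\|_q+\lambda^{-M}.$$
Proposition 2.1 and Lemma 3.2 then settle the case $p=1$.

For $p>1$, put $u=2/p-1$ and write
$$(1/p,1/q)=(1-u)(1/2,1/2)+u(1,1/q_0),\qquad 2<q_0\le\infty.$$
The values of $d,h,\sigma,\tilde\sigma$ at $(p,q)$ are $u$ times their values at $(1,q_0)$. The Riesz–Thorin theorem gives the claim.

Let $q<2$. Lemma 2.2 with exponent $2$ and Cauchy–Schwarz give $\int|B(\eta_\pm,1/\lambda)|\,d\vartheta\lesssim\lambda^{-(n-1)/2}$. By (4) and (5),
$$\|I\|_1\lesssim\lambda^{(n-1)/2}(1+\Lambda)^{1/2}.$$
(For $\Lambda\le1$ this is the familiar bound of [SSS].) Interpolate this $M_1^1$ bound, with weight $-d$, against the $M_{p_0}^2$ bounds for $1\le p_0\le2$. This gives the claim, since here $\sigma=(n-1)d/2$ and $\tilde\sigma=d/2$. ∎

## 4. Estimates for evolution equations

### 4.1. Low frequencies

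We use the hypotheses of [DEL, Theorem 1], with the cutoff normalized by a dilation. For $0<r\le2$ and all $j\ge1$, we assume
$$r|\omega'(r)|\sim r^a,\qquad r^j|\omega^{(j)}(r)|\le C_jr^a,\qquad r^m|\omega^{(m)}(r)|\gtrsim r^{\tilde a}, \tag{6}$$
$$\alpha(r^2)\sim r^\theta,\qquad r^j\big|\partial_r^j[\alpha(r^2)]\big|\le C_jr^\theta. \tag{7}$$
Here $0<a\le\tilde a$, $m\ge2$ and $\theta>0$. If $\alpha=0$, we put $\theta=\infty$ and read $tN^\theta$ as $0$.

Some statements use the further condition
$$m=2\quad\text{and}\quad r^2|\omega''(r)|\sim r^{\tilde a}. \tag{H}$$

We set
$$\mathfrak m_t=\rho^\mu e^{it\omega(\rho)-t\alpha(\rho^2)}\chi_0(\rho),\qquad\kappa=\mu+nh,$$
$$E(x)=\kappa x+\sigma(1-ax)_++\tilde\sigma(1-\tilde ax)_+,\qquad\delta=\min_{x\ge1/\theta}E(x).$$
For $\kappa>0$ this means
$$\delta=\begin{cases}\frac\kappa\theta,&\theta\le a,\\[1mm]\min\big\{\frac\kappa a,\ \frac\kappa\theta+(1-\frac a\theta)\sigma\big\},&a\le\theta\le\tilde a,\\[1mm]\min\big\{\frac\kappa a,\ \frac\kappa{\tilde a}+(1-\frac a{\tilde a})\sigma,\ \frac\kappa\theta+(1-\frac a\theta)\sigma+(1-\frac{\tilde a}\theta)\tilde\sigma\big\},&\tilde a\le\theta.\end{cases} \tag{8}$$

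We call $\kappa$ **critical** if $E$ is constant on a subinterval of $[1/\theta,\infty)$. This happens in two cases:

- $\kappa=a\sigma$ and $a<\min\{\tilde a,\theta\}$;
- $\kappa=a\sigma+\tilde a\tilde\sigma$ and $\tilde a<\theta$.

**Theorem 1.** *Assume (6) and (7). Let $1\le p\le q\le\infty$ and $\kappa>0$. If $d<0$, assume also (H). Then, for some $L\ge0$,*
$$\|\mathfrak m_t\|_{M_p^q}\lesssim(1+t)^{-\delta}\log^L(2+t),\qquad t\ge0.$$
*If $(p,q)$ is not resonant, one may take $L=0$, except when $\kappa$ is critical and either $p=1$ or $q=\infty$. In that case one may take $L=1$.*

**Remark 4.1.** The rate $\delta_{\rm low}$ of [DEL] is (8) with $\frac{n-1}\tau d$ and $\frac dm$ in place of $\sigma$ and $\tilde\sigma$. So $\delta\ge\delta_{\rm low}$ throughout the range $d\ge0$ considered there.

Let $\tau>2$ and $d>0$. Then $\sigma>\frac{n-1}\tau d$ whenever $q\ne p'$. The same holds for $q=p'$ unless some point has multitype $(\tau,\dots,\tau)$. In these cases $\delta>\delta_{\rm low}$ as soon as $\theta>a$ and $\kappa>a\frac{n-1}\tau d$. In the remaining range of $\theta$ and $\kappa$, both rates equal the scaling rate $\kappa/\min\{a,\theta\}$.

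For even integers $2\le\ell_1\le\dots\le\ell_{n-1}$, put
$$\Sigma_\ell=\{\xi_1^{\ell_1}+\dots+\xi_{n-1}^{\ell_{n-1}}+\xi_n^2=1\}.$$

**Theorem 2.** *Assume (6), (7) and (H). Let $1\le p\le q\le\infty$ and $\kappa>0$. Then*
$$\|\mathfrak m_t\|_{M_p^q}\gtrsim t^{-\delta},\qquad t\ge1,$$
*in each of the following cases.*

*(i) $\sigma=\min\{(n-1)d/2,\ \nu h\}$. This holds if $n\le2$, or $q=p'$, or $\tau d\le2h$, or some point of $\Sigma$ has multitype $(\tau,\dots,\tau)$.*

*(ii) $\Sigma=\Sigma_\ell$. In this case $\sigma=\sum_j\min\{d/2,h/\ell_j\}$.*

The condition $\tau d\le2h$ covers both $\tau=2$ and $d\le0$. By (ii), no larger exponent can be deduced from a bound on the multitype, for any $(p,q)$. For $p=1$ we can also describe each individual hypersurface.

**Theorem 3.** *Assume (6), (7) and (H). Let $p=1$, $2\le q<\infty$ and $\kappa>0$. For every convex $\Sigma$ of finite type and all $t\ge1$,*
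$$\|\mathfrak m_t\|_{M_1^q}^q\sim\sum_{N\le t^{-1/\theta}}N^{\kappa q}\,(1+tN^{\tilde a})^{1-q/2}\int_\Sigma\Big|B\Big(\eta,\frac1{tN^a}\Big)\Big|^{q-2}d\eta.$$

The three theorems are proved in §6.

**Remark 4.2.** Let $\tau=2$ and $2<q<\infty$, and let $\kappa$ be critical. Then $|B(\eta,\varepsilon)|\sim\varepsilon^{(n-1)/2}$ for $\varepsilon\le1$, and the sum in Theorem 3 has $\sim\log t$ terms of maximal size. Therefore
$$\|\mathfrak m_t\|_{M_1^q}\sim t^{-\delta}(\log t)^{1/q},\qquad t\ge2.$$
Here $\delta=\delta_{\rm low}$, so the bound without logarithm in [DEL, Theorem 1] fails at these values of $\kappa$. In the proof given there, the finite set of exceptional frequencies depends on $x$.

**Remark 4.3.** We do not determine the best $L$ in general. For a fixed $\Sigma$ and a pair $(p,q)$ not covered by Theorem 2, we do not claim that $\delta$ is optimal.

### 4.2. High frequencies

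**Theorem 4.** *Assume (6) for $r\ge1$, with real exponents $b\ge\tilde b$ in place of $a,\tilde a$. Assume either $\alpha=0$, or (7) for $r\ge1$ with $\theta\ge0$. Let $(p,q)$ be non-resonant. If $d<0$, assume $r^2|\omega''|\sim r^{\tilde b}$. Then, for $t>0$,*
$$\|\rho^\mu e^{it\omega(\rho)-t\alpha(\rho^2)}(1-\chi_0(\rho))\|_{M_p^q}\lesssim\sum_{N\ge2}N^\kappa(1+tN^b)^{-\sigma}(1+tN^{\tilde b})^{-\tilde\sigma}e^{-ctN^\theta}.$$
*If $1<p\le2\le q<\infty$, the sum may be replaced by a supremum.*

For instance, let $\alpha=0$, $\tilde b=b>0$ and $0<\kappa<b(\sigma+\tilde\sigma)$. The bound is then $t^{-\kappa/b}$ for $t\le1$ and $t^{-\sigma-\tilde\sigma}$ for $t\ge1$. So (2) improves both the decay and the regularity requirement in [DEL, Theorem 2].

## 5. Application to the Boussinesq equation

Consider
$$u_{tt}+Au+A^2u+2c_0Au_t=0,\qquad0\le c_0<1.$$
Here $\omega(r)=r\sqrt{1+(1-c_0^2)r^2}$ and $\alpha(r^2)=c_0r^2$. Conditions (6) and (H) hold with $a=1$ and $\tilde a=3$, while $b=\tilde b=2$. Formula (8) becomes
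$$\delta=\min\Big\{\kappa,\ \frac{\kappa+2\sigma}3,\ \sigma+\frac d2\Big\}\quad(c_0=0),\qquad\delta=\min\Big\{\kappa,\ \frac{\kappa+\sigma}2\Big\}\quad(c_0>0).$$

The following examples have $\mu=0$. In each of them, Theorems 1 and 2 give $\|\mathfrak m_t\|_{M_p^q}\sim t^{-\delta}$ for $t\ge1$.

| $\Sigma$ | $(p,q)$ | viscosity | rate in [DEL] | exact rate $\delta$ |
|---|---|---|---|---|
| $\xi_1^4+\xi_2^4+\xi_3^4=1$ | $(1,5/2)$ | $c_0=0$ | $1/5$ | $3/10$ |
| $\xi_1^4+\xi_2^4+\xi_3^4=1$ | $(1,5/2)$ | $c_0>0$ | $19/20$ | $1$ |
| $\Sigma_{(2,\dots,2,\tau)}$, $n\ge3$ | $(1,\infty)$ | $c_0=0$ | $\frac{n-1}\tau+\frac12$ | $\frac{n-1}2+\frac1\tau$ |
| any, $n\ge2$ | $0<\tau d<2h$ | $c_0=0$ | $(\frac{n-1}\tau+\frac12)d$ | $\frac n2d$ |

## 6. Proof of the low frequency estimates

Put $\lambda_N=tN^a$ and $\Lambda_N=tN^{\tilde a}$. The dyadic piece
$$\mathfrak m_{t,N}=\rho^\mu e^{it\omega(\rho)-t\alpha(\rho^2)}\psi(\rho/N)$$
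satisfies
$$\mathfrak m_{t,N}(N\xi)=N^\mu e^{-ctN^\theta}e^{i\Phi(\rho(\xi))}g(\rho(\xi)), \tag{9}$$
where
$$\Phi(r)=t\omega(Nr),\qquad g(r)=r^\mu\psi(r)e^{ctN^\theta-t\alpha(N^2r^2)}.$$
For small $c>0$, conditions (6) and (7) place $\Phi$ and $g$ in the setting of §3, with $\lambda=\lambda_N$ and $\Lambda=\Lambda_N$.

### 6.1. Proof of Theorem 1

By (9) and Proposition 3.3,
$$\|\mathfrak m_{t,N}\|_{M_p^q}\lesssim Y_N\log^L(2+\lambda_N),\qquad Y_N=N^\kappa(1+\lambda_N)^{-\sigma}(1+\Lambda_N)^{-\tilde\sigma}e^{-ctN^\theta}.$$
Since $\kappa>0$, the sum over $N\le1$ is bounded for $t\le2$.

Let $t\ge2$. The terms $Y_N$ with $N>t^{-1/\theta}$ add up to $O(t^{-E(1/\theta)})$. For $N=t^{-x}$ with $x\ge1/\theta$, we have $Y_N\sim t^{-E(x)}$.

Up to constants, these latter terms form at most three geometric progressions. The infinite one has ratio $2^{-\kappa}$. The others have $O(\log t)$ terms, and their ratio differs from $1$ unless $\kappa$ is critical. Hence $\sup_NY_N\lesssim t^{-\delta}$, and $\sum_NY_N\lesssim t^{-\delta}$ with an extra factor $\log t$ for critical $\kappa$.

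It remains to remove this factor when $1<p\le q<\infty$. A critical $\kappa>0$ forces $d>0$, so $p<2<q$. Let $P_N$ be a Littlewood–Paley projection whose symbol equals $1$ on the support of $\mathfrak m_{t,N}$. The Littlewood–Paley and Minkowski inequalities give
$$\|\mathscr F^{-1}(\mathfrak m_t\hat f)\|_q\lesssim\Big(\sum_N\|\mathfrak m_{t,N}\|_{M_p^q}^2\|P_Nf\|_p^2\Big)^{1/2}\lesssim\sup_N\|\mathfrak m_{t,N}\|_{M_p^q}\,\|f\|_p. \tag{10}$$
This completes the proof. ∎

**Remark 6.1.** By (10), the value $\kappa=0$ is allowed when $1<p\le2\le q<\infty$.

Suppose that $|\omega(r)|\sim r^a$, and replace $e^{it\omega}$ by $\sin(t\omega)$. Then the pieces with $\lambda_N\le1$ gain a factor $\lambda_N$. The same summation applies for $\kappa>-a$, with $E(x)+(ax-1)_+$ in place of $E(x)$. For critical $\kappa$ it loses one logarithm, which (10) removes when $1<p\le2\le q<\infty$.

### 6.2. A lower bound

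Assume (H) and $t\ge1$. For $N\le t^{-1/\theta}/2$, put $\varepsilon_N=c/(1+\lambda_N)$ with $c$ small. The *plate* over a cap $B=B(\eta,\varepsilon_N)$ is
$$\{\xi\in\mathbb R_+B:\ N\le\langle\nabla\rho(\eta),\xi\rangle<3N/2\}.$$
It lies in $\{N\le\rho<2N\}$, where $|\mathfrak m_t|\sim N^\mu$.

**Lemma 6.2.** *For each such $N$, let $(B_{N,i})_i$ be a possibly empty family of disjoint caps of height $\varepsilon_N$. Let $f$ be a Schwartz function with $\hat f=1$ on all their plates. Then, for $2\le q\le\infty$,*
$$\|\mathscr F^{-1}(\mathfrak m_t\hat f)\|_q\gtrsim\Big\|\Big(N^{\mu+n/q'}(1+\Lambda_N)^{1/q-1/2}|B_{N,i}|^{1/q'}\Big)_{N,i}\Big\|_{\ell^q}.$$

*Proof.* Fix a plate and write $l(\xi)=\langle\nabla\rho(\eta),\xi\rangle$. Cut $[N,3N/2)$ into equal intervals $J$ of length $\sim cN(1+\Lambda_N)^{-1/2}$. This cuts the plate into pieces
$$\Gamma=\{\xi:\ (1-\varepsilon_N)\rho(\xi)<l(\xi),\ \ l(\xi)\in J\}.$$
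Each piece is convex, and $|\Gamma|\sim N^n|B|(1+\Lambda_N)^{-1/2}$. The pieces coming from all the plates are pairwise disjoint.

On $\Gamma$ we have $t\omega(\rho)=t\omega(l)+O(\lambda_N\varepsilon_N)$. By (H), $t\omega(l)$ differs from an affine function by $O(c^2)$. So for small $c$ the phase is within $1/10$ of an affine function on $\Gamma$.

By John's theorem, $\Gamma$ contains an ellipsoid of comparable volume. Let $\chi_\Gamma\ge0$ be an affine copy of a fixed bump function, adapted to this ellipsoid and supported in it. Put
$$F=\mathscr F^{-1}(\mathfrak m_t\hat f),\qquad F_\Gamma=\mathscr F^{-1}(\chi_\Gamma\hat F).$$
Evaluating $F_\Gamma$ at the point that cancels the affine part of the phase gives $\|F_\Gamma\|_\infty\gtrsim N^\mu|\Gamma|$. By Bernstein's inequality, $\|F_\Gamma\|_q\gtrsim N^\mu|\Gamma|^{1/q'}$.

The map $F\mapsto(F_\Gamma)_\Gamma$ is bounded from $L^q$ to $\ell^q(L^q)$. For $q=2$ this follows from disjointness. For $q=\infty$ it holds because $\|\mathscr F^{-1}\chi_\Gamma\|_1$ is constant. The other cases follow by interpolation.

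Each plate has $\sim(1+\Lambda_N)^{1/2}$ pieces, and the lemma follows. ∎

### 6.3. Proof of Theorem 2

It suffices to show that, for every $N\le t^{-1/\theta}/2$,
$$\|\mathfrak m_t\|_{M_p^q}\gtrsim N^\kappa(1+\lambda_N)^{-\sigma}(1+\Lambda_N)^{-d/2}. \tag{11}$$
One then takes $N\sim t^{-x}$, where $x$ minimizes $E$.

**The case $q\ge2$.** Write $\varepsilon=\varepsilon_N$. Suppose that we have disjoint caps $B_i$ of height $\varepsilon$, an integer $k$, and a parallelepiped $\mathcal R$ such that $N\mathcal R$ contains their plates and
$$\sum_i|B_i|\gtrsim|\mathcal R|,\qquad|B_i|\gtrsim\varepsilon^{k/2}|\mathcal R|.$$
Let $\hat f$ be an affine copy of a fixed bump function, equal to $1$ on $N\mathcal R$. Then $\|f\|_p\sim(N^n|\mathcal R|)^{1/p'}$, and Lemma 6.2 gives
$$\|\mathfrak m_t\|_{M_p^q}\gtrsim N^\kappa(1+\Lambda_N)^{-d/2}\,\varepsilon^{kd/2}\,|\mathcal R|^h. \tag{12}$$

For (i) we make two choices.

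- Take a maximal family of disjoint caps, $|\mathcal R|\sim1$ and $k=n-1$. This is admissible because every cap has measure $\gtrsim\varepsilon^{(n-1)/2}$. It gives the factor $\varepsilon^{(n-1)d/2}$ in (12).
- Take $k=0$ and a single cap, centered at a point where $\sum_j1/\tau_j=\nu$. Its measure is $\sim\varepsilon^\nu$ by Theorem A. Its plate is convex, so we may take $|\mathcal R|\sim\varepsilon^\nu$. This gives the factor $\varepsilon^{\nu h}$.

Together they prove (11) in case (i).

For (ii), put $\ell_n=2$ and $P(\xi)=\sum_{j\le n}\xi_j^{\ell_j}$. Then
$$P_\eta(v)\sim\sum_{j\le n}(|\eta_j|+|v_j|)^{\ell_j-2}v_j^2. \tag{13}$$
If $v$ is tangent at $\eta$ and $P_\eta(uv)=O(u^{l+1})$ with $l\ge2$, then $v_j=0$ whenever $\ell_j\le l$. Hence $\tau_j(\eta)\le\ell_j$ for all $j<n$, with equality at the pole $e_n$. This gives the stated value of $\sigma$.

Let $k$ be the number of $j<n$ with $\ell_jd\le2h$. Let $S$ be the set of $\eta\in\Sigma$ in a fixed small neighborhood of $e_n$ such that $|\eta_j|\le\varepsilon^{1/\ell_j}$ for $k<j<n$.

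For $\eta,\eta+v\in\Sigma$, the distance from $\eta+v$ to the tangent plane at $\eta$ is comparable to $P_\eta(v)$. So by (13), the plate of a cap centered in $S$ lies in $N\mathcal R$, where
$$\mathcal R=\{|\xi_j|\le C\varepsilon^{1/\ell_j}\text{ for }k<j<n,\quad|\xi_j|\le C\text{ for the other }j\}.$$

Such a cap also contains the nearby points $\eta+v\in\Sigma$ with
$$|v_j|\le c\varepsilon^{1/2}\quad(j\le k),\qquad|v_j|\le c\varepsilon^{1/\ell_j}\quad(k<j<n).$$
Indeed, the equation of $\Sigma$ gives $|v_n|\lesssim c\varepsilon^{1/2}$ for these points, and (13) applies. So the cap has measure $\gtrsim\varepsilon^{k/2}|\mathcal R|$.

By Theorem B, a maximal disjoint family of caps centered in $S$ has total measure $\gtrsim|S|\sim|\mathcal R|$. Since $\varepsilon^{kd/2}|\mathcal R|^h\sim\varepsilon^\sigma$, estimate (12) gives (11).

**The case $q<2$.** Here $\sigma=(n-1)d/2$. Let $I$ be the kernel of §3 associated with (9), and put $V=(1+\lambda_N)^{n-1}(1+\Lambda_N)$.

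We have $\|I\|_2\sim1$. For $q_1>2$ close to $2$, Proposition 3.3 gives $\|I\|_{q_1}\lesssim V^{1/q_1-1/2}$. Hölder's inequality between $L^q$ and $L^{q_1}$ then forces
$$\|I\|_q\gtrsim V^{1/q-1/2}=V^{-d/2}.$$
Testing $\mathfrak m_t$ on $\hat f=\psi(\rho/N)$ gives (11). ∎

### 6.4. Proof of Theorem 3

Put $Z_N=N^\kappa G_q(\lambda_N)(1+\Lambda_N)^{-d/2}$. We must show that
$$\|\mathscr F^{-1}\mathfrak m_t\|_q^q\sim\sum_{N\le t^{-1/\theta}}Z_N^q.$$
By Theorem B, $Z_N\sim Z_{N/2}$. The lower bound follows from (3) and Lemma 6.2, with a maximal family of caps for every $N$ and a fixed $f$.

For the upper bound, apply (4) to each piece (9). The remainder terms have total $L^q$ norm
$$\lesssim\sum_NN^\kappa(1+\lambda_N)^{-M}e^{-ctN^\theta}\lesssim t^{-\kappa/\min\{a,\theta\}}.$$
This is comparable to $Z_N$ at $N\sim t^{-1/\min\{a,\theta\}}$, so it is acceptable.

The main terms occur for $\lambda_N\ge1$ and are supported where $|x|\sim\lambda_N/N$. Fix $\vartheta$ and a sign. By (5), the $N$-th main term at $R\vartheta$, multiplied by $R^{(n-1)/q}$, is at most a constant times $c_N(\vartheta)\,w_N(R\langle\vartheta,\eta_\pm\rangle)$, where
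$$c_N(\vartheta)=N^\kappa e^{-ctN^\theta}(1+\Lambda_N)^{-d/2}\lambda_N^{(n-1)/q}|B(\eta_\pm,1/\lambda_N)|,$$
$$w_N(z)=l_N^{-1/q}\Big(1+\frac{|z+t\omega'(N)|}{l_N}\Big)^{-1},\qquad l_N=\frac{1+\Lambda_N}N.$$

We have $\tilde a\ne1$. Otherwise (H) would give $|\omega'(r)|\sim\log(1/r)$ near $0$, contrary to (6). Since $l_N\sim\max\{N^{-1},tN^{\tilde a-1}\}$, each dyadic interval contains $O(1)$ of the numbers $l_N$.

Fix $1<q_0<q<q_1<\infty$. Then $\|w_N\|_{q_i}\sim l_N^{1/q_i-1/q}$ for $i=0,1$. The discrete $J$-method of real interpolation between $L^{q_0}$ and $L^{q_1}$ [BL, §§3.2, 5.2] therefore gives
$$\Big\|\sum_Nc_Nw_N\Big\|_{L^q(\mathbb R)}^q\lesssim\sum_Nc_N^q.$$
Integrate in $\vartheta$ and use Lemma 2.2. The result is $\lesssim\sum_{N\le1}Z_N^qe^{-ctN^\theta}$. In this sum, the terms with $N>t^{-1/\theta}$ add up to at most a constant times the term at $N\sim t^{-1/\theta}$. ∎

## 7. Proof of the high frequency estimates

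*Proof of Theorem 4.* For $N\ge2$, formula (9) holds with $\lambda=tN^b$ and $\Lambda=tN^{\tilde b}$. Apply Proposition 3.3 to each piece. Then use the triangle inequality, or (10) when $1<p\le2\le q<\infty$. ∎

## Appendix A. Integrals of cap volumes

Put $s=q-2\in(0,\infty]$ and $s_*=1+1/s$, so that $s_*=h/d$ when $p=1$. For a multitype $\ell$, set
$$\gamma(\ell)=\sum_j\min\Big\{\frac12,\frac{s_*}{\ell_j}\Big\},\qquad\nu_\ell=\sum_j\frac1{\ell_j}.$$
For a convex function $f$ on a closed ball $\Omega$, define the *sections*
$$B_f(x,\varepsilon)=\{v:\ x+v\in\Omega,\ f_x(v)<\varepsilon\}.$$

**Lemma A.1.** *Let $\phi$ be smooth and convex on $\Omega\subset\mathbb R^k$, with multitype $\ell$ at an interior point $x_0$. There are a neighborhood $U$ of $x_0$ and constants $C,L$ such that every convex $f$ close enough to $\phi$ in $C^\infty(\Omega)$ satisfies*
$$\big\|\,|B_f(\cdot,\varepsilon)|\,\big\|_{L^s(U)}\le C\varepsilon^{\gamma(\ell)}\log^L(2/\varepsilon),\qquad0<\varepsilon\le1.$$
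*The power $L$ depends only on $s$ and $\ell$. It is $0$ unless $2s_*$ is an even integer in $[4,\ell_k]$.*

Proposition 2.1 follows by covering $\Sigma$ with finitely many graphs, because
$$G_q(\lambda)=\big\|\,|B(\cdot,1/\lambda)|\,\big\|_{L^s(\Sigma)}^{d},\qquad d\,\gamma(\ell)=\sum_j\min\{d/2,h/\ell_j\}.$$

The rescaling below follows the idea of [ISS]. Recentering a perturbed function before rescaling is a device familiar from Karpushkin's work [K]. We use the notation
$$D_r=\operatorname{diag}(r^{1/\ell_j}),\qquad[y]=\sum_j|y_j|^{\ell_j},\qquad W_l=\operatorname{span}\{e_j:\ell_j\le l\}.$$
Let $\mathcal G$ be the group of linear maps $T$ with $Te_j-e_j\in W_{\ell_j-1}$ for all $j$. For $T\in\mathcal G$ we have $\det T=1$ and $D_rTD_r^{-1}\in\mathcal G$, and $D_rTD_r^{-1}\to\mathrm{Id}$ as $r\to0$. Multitypes are compared componentwise.

**Lemma A.2.** *Let $Q$ be as in Theorem A. Let $P$ be a convex polynomial equal to $Q$ plus monomials of weight less than $1$.*

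*(a) The multitype of $P$ at any point $z$ is at most $\ell$.*

*(b) If it equals $\ell$, there is $T\in\mathcal G$ such that $P_z(Ty)$ has no monomials of weight less than $1$.*

*(c) The Hessian of $Q$ is nonzero at every $z\ne0$.*

*Proof.* (a) Since $P(y)\ge c[y]-C$, the polynomial $P$ is not affine on any line. Along directions in $W_l$ it has degree at most $l$. Hence $V_l(P,z)\cap W_l=\{0\}$. So $\dim V_l(P,z)\le\#\{j:\ell_j>l\}$ for every $l$, which is (a).

(b) Now $\mathbb R^k=V_l(P,z)\oplus W_l$ for every $l$. Let $Te_j$ be the component of $e_j$ in $V_{\ell_j-1}(P,z)$. Then $T\in\mathcal G$. By convexity, near $0$,
$$0\le P_z(Ty)\le\frac1k\sum_jP_z(ky_jTe_j)\lesssim[y].$$
So $r^{-1}P_z(TD_ry)$ stays bounded as $r\to0$, which proves (b).

(c) Euler's identity and $Q(z)>0$ give $\nabla Q(z)\ne0$. Now differentiate $(\partial_jQ)(D_rz)=r^{1-1/\ell_j}\partial_jQ(z)$ at $r=1$. ∎

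*Proof of Lemma A.1.* We use induction on $\sum_j\ell_j$. The case $k=0$ is trivial.

We may assume that $x_0=0$, that $\phi$ and $\nabla\phi$ vanish there, and that the coordinates are those of Theorem A. The estimate is trivial for $\varepsilon$ bounded below. When $\varepsilon$, $x$ and $f-\phi$ are small, the sections have small diameter, by convexity. So we may shrink the domain freely.

**Case 1: $\ell_1=2$.** On a small box, $\partial_1^2f\ge c$ for all $f$ near $\phi$. Write $x=(x_1,x')$ and define
$$f^u(x')=\min_{x_1}\big(f(x_1,x')-ux_1\big).$$
For small $u$ and $x'$ this function is smooth and convex. It is close to $\phi^0$ when $f$ is close to $\phi$ and $u$ is small. Since $\phi^0(x')\sim\sum_{j\ge2}|x_j|^{\ell_j}$, the multitype of $\phi^0$ at $0$ is $(\ell_2,\dots,\ell_k)$.

If $u=\partial_1f(x)$, then $\min_{v_1}f_x(v_1,v')=(f^u)_{x'}(v')$. The slices of $B_f(x,\varepsilon)$ in the direction $e_1$ have length $O(\varepsilon^{1/2})$. Therefore
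$$|B_f(x,\varepsilon)|\lesssim\varepsilon^{1/2}|B_{f^u}(x',\varepsilon)|.$$
The map $x\mapsto(u,x')$ is injective, with Jacobian $\sim1$. The induction hypothesis, applied for each $u$, completes this case.

**Case 2: $\ell_1>2$.** Consider the finitely many multitypes $\ell'\le\ell$ with $\ell'\ne\ell$. Let $\gamma'$ be the least of the numbers $\gamma(\ell')$, and let $L'$ be the largest of their logarithmic powers. Put $L=L'+1/s$ if $2s_*$ is an even integer in $[4,\ell_k]$. Otherwise $L'=0$, and we put $L=0$.

Suppose that the lemma fails with this $L$. Then there are convex $f_i\to\phi$, neighborhoods $U_i$ shrinking to $0$, and $\varepsilon_i\to0$ such that
$$\big\|\,|B_{f_i}(\cdot,\varepsilon_i)|\,\big\|_{L^s(U_i)}\ge i\,\varepsilon_i^{\gamma(\ell)}\log^L(2/\varepsilon_i). \tag{14}$$

*Step 1: recentering.* Let $c_\beta(f,z,T)$ be the Taylor coefficients at $0$ of $y\mapsto f_z(Ty)$. Define the continuous function
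$$\varrho(f,z,T)=\max_{w(\beta)<1}|c_\beta(f,z,T)|^{1/(1-w(\beta))}.$$

Since $r^{-1}\phi\circ D_r\to Q$ in $C^\infty$, Lemma A.2(c) shows that the Hessian of $\phi$ is nonzero at all small $z\ne0$. Quadratic monomials have weight less than $1$. So for small $z$, the equation $\varrho(\phi,z,T)=0$ forces $z=0$. It then forces
$$Te_j-e_j\in V_{\ell_j-1}(\phi,0)\cap W_{\ell_j-1}=\{0\}.$$
Thus, on a small compact neighborhood of $(0,\mathrm{Id})$ in $\mathbb R^k\times\mathcal G$, the function $\varrho(\phi,\cdot,\cdot)$ vanishes only at $(0,\mathrm{Id})$.

Let $(z_i,T_i)$ minimize $\varrho(f_i,\cdot,\cdot)$ on this neighborhood, with minimum $\varrho_i$. Then $\varrho_i\to0$ and $(z_i,T_i)\to(0,\mathrm{Id})$. Set
$$g_i(y)=(f_i)_{z_i}(T_iy),\qquad g_{i,r}=r^{-1}g_i\circ D_r,\qquad r_i=\max\{\varrho_i,\varepsilon_i\}.$$
The change of variables preserves volumes. So (14) holds for $g_i$ on a set $\{[y]\le R_i\}$ with $R_i\to0$.

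The Taylor expansion of $g_{i,r}$ has three parts:

- the coefficients of weight $w<1$ are at most $(\varrho_i/r)^{1-w}$ in modulus;
- the part of weight $1$ tends to $Q$ as $i\to\infty$;
- the remainder tends to $0$ in $C^\infty$ on compact sets as $r\to0$, uniformly in $i$.

Any limit polynomial arising below grows faster than linearly. By convexity, the sections of nearby functions with height at most $1$ and center in a given compact set therefore stay in a fixed ball. So the growth of the rescaled domains plays no role.

Finally, $B_{g_i}(D_ry,\varepsilon)=D_rB_{g_{i,r}}(y,\varepsilon/r)$. Undoing the scaling therefore multiplies the $L^s$ norm by $r^{s_*\nu_\ell}$.

*Step 2: the shells.* By Lemma A.2(a) and (c), the multitype of $Q$ at each point of $\{1/2\le[y]\le1\}$ is at most $\ell$ and different from $\ell$. By compactness, the induction hypothesis applies on this set to all convex functions in a neighborhood of $Q$.

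Fix $M$ large. For large $i$, this neighborhood contains $g_{i,r}$ for all $Mr_i\le r\le2R_i$. So the $L^s$ norm over the shell $\{r/2\le[y]\le r\}$ is
$$\lesssim r^{s_*\nu_\ell}(\varepsilon_i/r)^{\gamma'}\log^{L'}(2/\varepsilon_i). \tag{15}$$

*Step 3: the core.* We show that, along a subsequence, the norm over $\{[y]\le Mr_i\}$ satisfies (15) with $r=r_i$.

Pass to a subsequence such that $g_{i,r_i}\to P$, where $P$ is as in Lemma A.2. We may also assume that $r_i=\varepsilon_i$ for all $i$, or that $r_i=\varrho_i$ for all $i$. In the first case the rescaled sections have height $1$ and bounded volume, which suffices.

In the second case we claim that $P$ has no point of multitype $\ell$. Suppose that $z$ is such a point, and take $T$ from Lemma A.2(b). Put
$$z_i'=z_i+T_iD_{r_i}z,\qquad T_i'=T_iD_{r_i}TD_{r_i}^{-1}.$$
Then $(z_i',T_i')\to(0,\mathrm{Id})$ in $\mathbb R^k\times\mathcal G$, and
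$$r_i^{-1}(f_i)_{z_i'}(T_i'D_{r_i}y)=(g_{i,r_i})_z(Ty)\longrightarrow P_z(Ty)\quad\text{in }C^\infty.$$
The limit has no monomials of weight less than $1$. Hence $\varrho(f_i,z_i',T_i')=o(r_i)=o(\varrho_i)$, which contradicts minimality.

This proves the claim. The induction hypothesis now applies to $P$ at every point of $\{[y]\le M\}$, and compactness gives (15).

*Step 4: summation.* We take the $\ell^s$ sum of (15) over dyadic $r$ between $\varepsilon_i$ and $1$. Apart from the logarithm, the terms form a geometric progression with end terms $\varepsilon_i^{s_*\nu_\ell}$ and $\varepsilon_i^{\gamma'}$. Both exponents are at least $\gamma(\ell)$. The sum is therefore
$$\lesssim\varepsilon_i^{\gamma(\ell)}\log^{L'}(2/\varepsilon_i),$$
with a further factor $\log^{1/s}(2/\varepsilon_i)$ only if $s_*\nu_\ell=\gamma'=\gamma(\ell)$.

The equality $s_*\nu_\ell=\gamma(\ell)$ means that $\ell_1\ge2s_*$. If $\ell_1>2s_*$, then lowering any $\ell_j$ strictly increases $\gamma$, so $\gamma'>\gamma(\ell)$. Thus the further factor occurs only when $2s_*=\ell_1$, and our choice of $L$ allows for it. This contradicts (14). ∎

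## References

[BL] J. Bergh, J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.

[BNW] J. Bruna, A. Nagel, S. Wainger, Convex hypersurfaces and Fourier transforms, *Ann. of Math.* 127 (1988), 333–365.

[CMY] W. Chen, C. Miao, X. Yao, Dispersive estimates with geometry of finite type, *Comm. Partial Differential Equations* 37 (2012), 479–510.

[DE] M. D'Abbicco, M. R. Ebert, Sharp $L^p-L^q$ estimates for evolution equations with damped oscillations, *Math. Ann.* (2025); arXiv:2311.03173.

[DEL] M. D'Abbicco, M. R. Ebert, A. Lagioia, Dispersive-Dissipative estimates for Boussinesq and other generalized wave equations, arXiv:2606.00276.

[FL] S. Fan, B. Liu, Lower bounds for parameter-dependent oscillatory integrals and Fourier frames on hypersurfaces, arXiv:2610.04799.

[ISS] A. Iosevich, E. Sawyer, A. Seeger, On averaging operators associated with convex hypersurfaces of finite type, *J. Anal. Math.* 79 (1999), 159–187.

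[K] V. N. Karpushkin, A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables, *J. Soviet Math.* 35 (1986), 2809–2826.

[Sch] H. Schulz, Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms, *Indiana Univ. Math. J.* 40 (1991), 1267–1275.

[SSS] A. Seeger, C. D. Sogge, E. M. Stein, Regularity properties of Fourier integral operators, *Ann. of Math.* 134 (1991), 231–251.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[Su] M. Sugimoto, A priori estimates for higher order hyperbolic equations, *Math. Z.* 215 (1994), 519–531.

[ZYF] Q. Zheng, X. Yao, D. Fan, Convex hypersurfaces and $L^p$ estimates for Schrödinger equations, *J. Funct. Anal.* 208 (2004), 122–139.
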